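\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\heading}[1]{\medskip\begin{center}{\bf #1}\end{center}\noindent}

\begin{document}

\title[Banach spaces in which compacta can be deleted]{On the Banach spaces in
which compacta can be deleted by diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an infinite-dimensional Banach space $X$ is $C^p$
diffeomorphic to $X\setminus K$ for every compact set $K$ if and only
if the origin is the only common zero of some sequence of $C^p$
functions on $X$. This condition can fail: if $\Gamma$ is larger than
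the continuum, $\ell_\infty(\Gamma)$ is not $C^1$ diffeomorphic to the
complement of a point. We also delete weakly compact sets without
partitions of unity, and we show that compact sets can be deleted
inside prescribed neighborhoods exactly when $X$ has a $C^p$ bump
function.
\end{abstract}

\maketitle

\section[Introduction]{Introduction, main results and preliminaries}

Let $X$ be an infinite-dimensional real Banach space and let
$p\in\{1,2,\dots,\infty\}$. A closed set $K\subset X$ is called
{\em $C^p$ negligible} if there is a $C^p$ diffeomorphism $h$ from $X$
onto $X\setminus K$. One often wants $h$ to be close to the identity,
and to coincide with it away from $K$.

For homeomorphisms the subject begins with Klee \cite{K}, and compact
sets are known to be topologically negligible in every such $X$; see
\cite{BP}. The smooth theory begins with Bessaga \cite{Be}, who
deleted a point from the Hilbert space by means of a noncomplete norm.
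West \cite{W} then deleted closed locally compact sets from Hilbert
manifolds, with control by an open cover. Bessaga's method was carried
over to compact sets in spaces with a noncomplete $C^p$ norm by
Dobrowolski \cite{Do}, and to spaces with any $C^p$ norm, equivalent or
not, by Azagra \cite{A} for points and by Azagra and Dobrowolski
\cite{AD} for compact sets.

Azagra and Montesinos \cite{AM} replaced norms by partitions of unity.
Their theorem says that if $X$ has $C^p$ partitions of unity, $K$ is
weakly compact and $A$ is a starlike body with
$\dist(K,X\setminus A)>0$, then $K$ can be deleted by a $C^p$
diffeomorphism which is the identity off $A$. See also \cite{AM2} for
further results on the supports of such maps. More recently Azagra,
Dobrowolski and Garc\'{\i}a-Bravo \cite[Theorem 1.4]{ADG} obtained
West's conclusion for closed sets which locally lie in the graph of a
continuous map from a closed subset of $E_1$ to $E_2$. Here
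$X=E_1\oplus E_2$, the space $E_1$ has $C^p$ partitions of unity, and
$E_2$ is infinite-dimensional and has a $C^p$ norm. Assuming only a
$C^p$ bump function, Azagra and Jim\'enez-Sevilla \cite{AJ} could delete
a certain closed twisted tube from the unit ball.

The problem of characterizing the spaces whose compact sets are
smoothly negligible is recorded as open in \cite{AM}. It is also observed
there that a bump function is necessary for deleting a point by a
diffeomorphism with bounded support. In this paper we solve the
problem, we show that the necessary condition is sufficient, and we
show that there are spaces from which not even a point can be deleted.

A {\em $C^p$ barrier} for a nonempty closed set $K$ is a $C^p$ function
$f:X\setminus K\to\R$ such that $f(x)\to+\infty$ as $\dist(x,K)\to0$. A
{\em uniform neighborhood} of $K$ is a set containing $K+rB_X$ for some
$r>0$, where $B_X$ is the closed unit ball. Our main result needs just
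one barrier in place of partitions of unity.

\begin{thm}\label{main}
Let $X$ be an infinite-dimensional Banach space, and let $K\subset X$ be
a nonempty weakly compact set which has a $C^p$ barrier. Then there is
a $C^p$ diffeomorphism $h:X\to X\setminus K$.

Suppose moreover that $K$ is compact or that $X$ is not reflexive. Let
$\varepsilon>0$, and let $\varphi:X\to[0,1]$ be a $C^p$ function equal
to $1$ on a uniform neighborhood of $K$. Then $h$ can be chosen so that
$\|h(x)-x\|\le\varepsilon$ for all $x$, and $h(x)=x$ whenever
$\varphi(x)=0$.
\end{thm}

If $X$ has $C^p$ partitions of unity, disjoint closed sets can be
separated by $C^p$ functions. Then every nonempty closed set $K$ has the
barrier $\sum_n\varphi_n$, where $\varphi_n:X\to[0,1]$ equals $1$ where
$\dist(\cdot,K)\le1/(2n)$ and $0$ where $\dist(\cdot,K)\ge1/n$. Next, if
$T:X\to Z$ is a bounded linear injection and $K$ is weakly compact, then
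$T(K)$ is closed, and any barrier $f$ for $T(K)$ gives a barrier
$f\circ T$ for $K$. Since $c_0(\Gamma)$ has $C^\infty$ partitions of
unity \cite[Chapter VIII]{DGZ}, we obtain the following.

\begin{cor}\label{cor}
Let $K$ be a weakly compact subset of an infinite-dimensional Banach
space $X$.
\begin{enumerate}
\item If $X$ admits a bounded linear injection into some $c_0(\Gamma)$,
then $K$ is $C^\infty$ negligible.
\item If $X$ is not reflexive and has $C^p$ partitions of unity, then
for every $\varepsilon>0$ and every set $A$ with
$\dist(K,X\setminus A)>0$ there is a $C^p$ diffeomorphism
$h:X\to X\setminus K$ which is the identity off $A$ and moves no point
by more than $\varepsilon$.
\end{enumerate}
\end{cor}

Part (1) covers all separable spaces and $\ell_\infty$, many of which
have no $C^1$ bump. In (2) the set $A$ need not be starlike. For compact
sets we can give exact conditions.

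\begin{thm}\label{char}
For an infinite-dimensional Banach space $X$ the following are
equivalent.
\begin{enumerate}
\item Every compact subset of $X$ is $C^p$ negligible.
\item $X\setminus\{0\}$ is $C^p$ diffeomorphic to $X$.
\item Some nonempty weakly compact subset of $X$ is $C^p$ negligible.
\item The set $\{0\}$ has a $C^p$ barrier.
\item There is a sequence of $C^p$ functions $g_n:X\to\R$ whose only
common zero is the origin.
\end{enumerate}
In that case the diffeomorphisms in {\rm(1)} can be taken uniformly as
close to the identity as we wish.
\end{thm}

Condition (5) holds if $X$ has a $C^p$ norm, equivalent or not, or a
$C^p$ bump. The sequence cannot be replaced by a single function.
Indeed, $c_0(\Gamma)$ satisfies (5) with $p=\infty$, but for uncountable
$\Gamma$ no $C^2$ function on it attains its minimum at exactly one
point, by a theorem of H\'ajek \cite{H}.

\begin{thm}\label{bump}
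For an infinite-dimensional Banach space $X$ the following are
equivalent.
\begin{enumerate}
\item $X$ has a $C^p$ bump function.
\item For every compact set $K$, every open set $U\supset K$ and every
$\varepsilon>0$, there is a $C^p$ diffeomorphism $h:X\to X\setminus K$
which is the identity off $U$ and moves no point by more than
$\varepsilon$.
\item There is a $C^p$ diffeomorphism $h:X\to X\setminus\{0\}$ which is
the identity off a bounded set.
\end{enumerate}
\end{thm}

One might hope that the conditions of Theorem \ref{char} always hold, so
that no hypothesis on $X$ would be needed. This is false. We write
$\cont=2^{\aleph_0}$; no additional set-theoretic axiom is used.

\begin{thm}\label{counter}
Let $X$ be a Banach space containing an isomorphic copy of
$\ell_\infty(\Gamma)$, where $|\Gamma|>\cont$. Then no nonempty weakly
compact subset of $X$ is $C^1$ negligible. In particular, $X$ and
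$X\setminus\{0\}$ are homeomorphic but not $C^1$ diffeomorphic.
Moreover, every $C^1$ map from $X\setminus\{0\}$ into a Banach space
extends continuously to $X$.
\end{thm}

Let us point out two limitations. First, we add nothing to \cite{AM}
about noncompact sets in reflexive spaces. There a $C^p$ bump already
yields $C^p$ partitions of unity \cite[Theorem VIII.3.2]{DGZ}, so the
hypothesis of \cite{AM} is optimal for bounded supports, and the first
assertion of Theorem \ref{main} is implicit in the proof given in
\cite{AM}. Also, $h$ cannot be arbitrarily close to the identity if $K$
is a ball. Second, we do not know whether a $C^p$ bump on $X$ forces
every {\em weakly} compact set to have a $C^p$ barrier. A counterexample
would be a space with a $C^p$ bump and without $C^p$ partitions of
unity.

We end this section with some terminology. For $a<b$ we fix a
$C^\infty$ function $\theta_{a,b}:\R\to[0,1]$ equal to $0$ on
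$(-\infty,a]$ and to $1$ on $[b,\infty)$. We call a set $K\subset X$
{\em thin} if, for every finite-dimensional subspace $F$ and every
$\varepsilon>0$, there is $\xi\in X^*$ with $\|\xi\|=1$, $\xi|_F=0$ and
$|\xi|\le\varepsilon$ on $K$. For instance, every subset of a closed
subspace of infinite codimension is thin, whether or not the subspace is
complemented.

\section[Proof]{Proof of the main result}

As in \cite{K} and \cite{AM}, the deleting diffeomorphism will be an
infinite composition, but we use no starlike bodies. We attach a ray to
$K$ and repeatedly shrink the resulting set back towards $K$. Each
shrinking is a shear followed by a slide, in the manner of Klee, and
turns the ray into a bounded twisted curve like the one in \cite{AJ}.
The maps are obtained from flows, so the cutoff functions need not
satisfy any Lipschitz estimate.

The main ingredient is the following proposition, in which $K$ may be
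unbounded.

\begin{prop}\label{thin deletion}
Let $K$ be a nonempty closed thin subset of a Banach space $X$, and
assume that $K$ has a $C^p$ barrier. Let $\varepsilon>0$, and let
$\varphi:X\to[0,1]$ be a $C^p$ function equal to $1$ on a uniform
neighborhood of $K$. Then there is a $C^p$ diffeomorphism
$h:X\to X\setminus K$ such that $\|h(x)-x\|\le\varepsilon$ for all $x$,
and $h(x)=x$ whenever $\varphi(x)=0$.
\end{prop}

Its proof requires three lemmas.

\begin{lem}\label{flow}
Let $\chi:X\to[0,1]$ and $w:X\to X$ be $C^p$ maps, with
$w(x+sw(x))=w(x)$ for all $x\in X$ and $s\in\R$. There is a $C^p$
diffeomorphism $\Phi=\Phi_{\chi,w}$ of $X$ such that, for every $x$,
\begin{enumerate}
\item $\Phi(x)$ lies on the segment $[x,x+w(x)]$;
\item $\Phi(x)=x$ if $\chi(x)=0$;
\item $\Phi(x)=x+w(x)$ if $\chi=1$ on $[x,x+w(x)]$.
\end{enumerate}
\end{lem}
\begin{proof}
The integral curve of the $C^p$ vector field $\chi w$ starting at $x$ is
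$t\mapsto x+\sigma(t)w(x)$, where $\sigma'=\chi(x+\sigma w(x))$ and
$\sigma(0)=0$. Since $0\le\chi\le1$, it is defined for all $t$. The flow
of a complete $C^p$ vector field consists of $C^p$ diffeomorphisms
\cite[Chapter IV]{L}. Its time-one map has the stated properties.
\end{proof}

\begin{lem}\label{functionals}
Let $K\subset X$ be nonempty and thin.
\begin{enumerate}
\item There is $e\in X$, with $\|e\|=1$, such that for every $\delta>0$
some $\lambda\in X^*$ satisfies $\lambda(e)=1$ and $|\lambda|\le\delta$
on $K$.
\item Given $e\in X$, $\lambda\in X^*$ and $\rho>0$, there are sequences
$(u_k)$ in $\ker\lambda$ and $(\xi_k)$ in $X^*$ such that
$$
\xi_j(u_k)=\delta_{jk},\quad \xi_k(e)=0,\quad \|u_k\|\le\rho,\quad
\|\xi_k\|=4/\rho,\quad \sup_K|\xi_k|\le 1/10 .
$$
\end{enumerate}
\end{lem}
\begin{proof}
(1) The closed absolutely convex hull $C$ of $K$ has empty interior,
because $K$ is thin. By Baire's theorem there is a unit vector $e$
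outside the subspace $\bigcup_m mC$. As $\delta e\notin C$, some
$\xi\in X^*$ satisfies $\sup_C|\xi|<\xi(\delta e)$. Take
$\lambda=\xi/\xi(e)$.

(2) Suppose that $u_j,\xi_j$ have been chosen for $j<k$. Let $Z$ be the
span of $\lambda,\xi_1,\dots,\xi_{k-1}$, and let $M$ be the intersection
of their kernels. Choose a finite-dimensional subspace $F$ which
contains $e,u_1,\dots,u_{k-1}$ and satisfies
$\|\zeta|_F\|\ge\|\zeta\|/2$ for all $\zeta\in Z$. Take $\xi$ of norm
one, vanishing on $F$, with $|\xi|\le\rho/40$ on $K$. For $\zeta\in Z$ we
have
$$
\|\xi-\zeta\|\ge\max\{\|\zeta\|/2,\ 1-\|\zeta\|\}\ge1/3 .
$$
Hence $\|\xi|_M\|=\dist(\xi,Z)\ge1/3$, and there is $u\in M$ with
$\|u\|\le4$ and $\xi(u)=1$. Put $u_k=\rho u/4$ and $\xi_k=4\xi/\rho$.
\end{proof}

Until the proof of Proposition \ref{thin deletion} is complete, $K$ is
nonempty and thin, $e$ is a fixed vector as in Lemma
\ref{functionals}(1), and
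$$
T(r)=K+[0,\infty)e+rB_X .
$$

\begin{lem}[The shrinking lemma]\label{shrink}
Let $r,\delta>0$, and let $\chi:X\to[0,1]$ be a $C^p$ function equal to
$1$ on $T(r)$. There are $r'\in(0,r]$ and a $C^p$ diffeomorphism $g$ of
$X$ such that
\begin{enumerate}
\item $g$ is the identity on $\chi^{-1}(0)$ and on $K+r'B_X$;
\item $g(T(r'))\subset K+\delta B_X$;
\item $g(x)-x\in\R e+\delta B_X$ for every $x\in X$.
\end{enumerate}
Any smaller positive number may be used in place of $r'$.
\end{lem}
\begin{proof}
Put $\rho=\min\{r,\delta\}/8$. Choose $\lambda$ with $\lambda(e)=1$ and
$|\lambda|\le\rho/2$ on $K$, and then $(u_k)$, $(\xi_k)$ as in Lemma
\ref{functionals}(2). Take $r'\in(0,\rho]$ so small that
\begin{equation}\label{small}
|\lambda|\le\rho\quad\text{and}\quad|\xi_k|\le1/5\quad
\text{on } K+r'B_X,\text{ for all }k .
\end{equation}
All indices $j,k$ below are at least $2$.

The function $\alpha=\theta_{-1,0}\,(1-\theta_{1,2})$ equals $1$ on
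$[0,1]$ and vanishes off $(-1,2)$. Define
$$
w(x)=\sum_{k\ge2}\alpha\big(\lambda(x)/\rho-k\big)u_k .
$$
The sum is locally finite and has at most three nonzero terms at each
point, so $w$ is $C^\infty$ and $\|w\|\le3\rho$. Also
$\lambda\circ w=0$, so Lemma \ref{flow} applies to $w$.

Next define
$$
\psi_k(x)=\theta_{\frac35,\frac45}(\xi_k(x))
\prod_{2\le j\le k-2}\big(1-\theta_{\frac15,\frac25}(\xi_j(x))\big).
$$
This family is locally finite (compare the device used in \cite{BJ}).
Indeed, if $\xi_j(x)>2/5$ for some $j$, then all the $\psi_k$ with
$k\ge j+2$ vanish on one neighborhood of $x$. Otherwise, since $(\xi_k)$
is bounded, there is a neighborhood of $x$ on which $\xi_k<3/5$ for all
$k$, and all the $\psi_k$ vanish there. Thus
$$
a(x)=\rho\sum_{k\ge2}k\,\psi_k(x)\prod_{2\le j<k}(1-\psi_j(x))
$$
is a nonnegative $C^\infty$ function. It is constant along lines
parallel to $e$, so Lemma \ref{flow} applies to the map $-ae$. Set
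$$
g=\Phi_{\chi,-ae}\circ\Phi_{\chi,w}.
$$
Then (3) holds, and $g$ is the identity on $\chi^{-1}(0)$.

Let $x=z+te$, with $z\in K+r'B_X$ and $t\ge0$, and write
$s=\lambda(x)/\rho$. By \eqref{small}, $|\rho s-t|\le\rho$; in particular
$s\ge-1$. The segment from $x$ to $y=x+w(x)$ lies in
$T(4\rho)\subset T(r)$, so $\Phi_{\chi,w}(x)=y$. Moreover,
$$
\xi_k(y)=\xi_k(z)+\alpha(s-k).
$$
Call an index $k\ge2$ {\em present} if $s-2<k<s+1$. If $k$ is not
present, then $\xi_k(y)\le1/5$ and $\psi_k(y)=0$.

If $s\ge2$, let $m$ be the integer part of $s$. Then $\xi_m(y)\ge4/5$
and no $j\le m-2$ is present, so $\psi_m(y)=1$. Hence $a(y)/\rho$ is a
convex combination of present indices, and $|a(y)/\rho-s|<2$. If $s<2$,
only the index $2$ can be present, so $0\le a(y)/\rho\le2$ and
$|a(y)/\rho-s|\le3$. In both cases
$$
|a(y)-t|\le4\rho .
$$
The segment from $y$ to $y-a(y)e$ therefore consists of points
$z+w(x)+t'e$ with $t'\ge-4\rho$. It lies in $T(8\rho)\subset T(r)$, and
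so
$$
g(x)=z+w(x)+(t-a(y))e\in K+8\rho B_X\subset K+\delta B_X .
$$
This proves (2). Finally, if $t=0$ then $s\le1$ and no index is present.
Thus $w(x)=0$, $a(y)=0$ and $g(x)=x$, which completes the proof of (1).
\end{proof}

\heading{Proof of Proposition \ref{thin deletion}}%
We may assume that $\varepsilon\le1$. Choose $\lambda_0\in X^*$ with
$\lambda_0(e)=1$ and $|\lambda_0|\le\varepsilon/16$ on $K$, and put
$$
\eta=\frac{\varepsilon}{4(1+\|\lambda_0\|)},\qquad
\varphi_0=\varphi\cdot\Big(1-\theta_{1,4}\big((8\lambda_0/\varepsilon)^2\big)\Big),
\qquad U=\{\varphi_0>0\}.
$$
Then $\varphi_0=1$ on a uniform neighborhood of $K$, and on $U$ we have
$\varphi>0$ and $|\lambda_0|<\varepsilon/4$. Let $f$ be a $C^p$ barrier
for $K$. For $n\ge1$ define
$\varphi_n=\varphi_0\cdot(\theta_{n,n+1}\circ f)$ on $X\setminus K$ and
$\varphi_n=1$ on $K$. These functions vanish off $U$. Each $\varphi_n$
equals $1$ on $K+\delta_nB_X$ for some $\delta_n>0$, and so is $C^p$ on
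$X$. Since $f$ is locally bounded,
\begin{equation}\label{locfin}
\text{each point of $X\setminus K$ has a neighborhood on which
$\varphi_n=0$ for all large $n$.}
\end{equation}

We construct $C^p$ diffeomorphisms $G_n$ of $X$ and numbers $r_n>0$,
with $r_n\|\lambda_0\|\le1/2$, such that
\begin{itemize}
\item[(i)] $G_n(ne+z)=z$ for $z\in K+r_nB_X$;
\item[(ii)] $\varphi_n\circ G_n=1$ on $ne+T(r_n)$;
\item[(iii)] $G_n(x)-x\in\R e+(1-2^{-n})\eta B_X$ for all $x$;
\item[(iv)] $G_{n+1}(x)=G_n(x)$ if $\lambda_0(x)\le n-2$ or
$\varphi_n(G_n(x))=0$.
\end{itemize}

\noindent$\bullet$ {\em First step.} Apply Lemma \ref{shrink} with
$\chi\equiv1$, $r=1$ and $\delta=\min\{\delta_1,\eta/2\}$. Put
$G_1(x)=g(x-e)$ and $r_1=r'$, taking $r'$ small enough that
$r'\|\lambda_0\|\le1/2$.

\noindent$\bullet$ {\em Inductive step.} Given $G_n$ and $r_n$, define
$$
\chi(y)=\varphi_n\big(G_n(ne+y)\big)\,\theta_{-2,-1}(\lambda_0(y)).
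$$
Since $\lambda_0\ge-1$ on $T(r_n)$, (ii) shows that $\chi=1$ on
$T(r_n)$. Let $g$ and $r_{n+1}=r'\le r_n$ be given by Lemma \ref{shrink}
with $r=r_n$ and $\delta=\min\{r_n,\delta_{n+1},2^{-n-1}\eta\}$. Let
$\tau=\Phi_{\chi,-e}$, so that $\tau(e+y)=y$ for $y\in T(r_n)$. Define
$$
G_{n+1}(ne+y)=G_n\big(ne+g(\tau(y))\big),\qquad y\in X .
$$
Both $g$ and $\tau$ are the identity on $\chi^{-1}(0)$, which gives (iv).
Property (iii) for $n+1$ follows from Lemma \ref{flow}(1) and Lemma
\ref{shrink}(3). If $y\in T(r_{n+1})$, then
$g(y)\in K+\delta B_X\subset K+r_nB_X$, so (i) yields
$$
G_{n+1}\big((n+1)e+y\big)=G_n(ne+g(y))=g(y)\in K+\delta_{n+1}B_X .
$$
This proves (ii) for $n+1$. It also proves (i), since $g$ is the
identity on $K+r_{n+1}B_X$.

\medskip

By (iv), every point of $X$ has a neighborhood on which the sequence
$(G_n)$ is eventually constant. It therefore defines a $C^p$ map
$G:X\to X$. Again by (iv), $G_{n+1}^{-1}(y)=G_n^{-1}(y)$ whenever
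$\varphi_n(y)=0$. In view of \eqref{locfin}, the sequence $(G_n^{-1})$
defines in the same way a $C^p$ map $H:X\setminus K\to X$.

If we had $G(x)=z\in K$, then $G_n(x)=z$ for all large $n$, and (i) would
give $x=ne+z$ for all large $n$, which is absurd. So $G$ takes values in
$X\setminus K$. Evaluating with $n$ large, we get $H(G(x))=x$ for
$x\in X$ and $G(H(y))=y$ for $y\in X\setminus K$. Hence $G$ is a $C^p$
diffeomorphism from $X$ onto $X\setminus K$, and so is
$$
h=G\circ G_1^{-1}.
$$

If $x\notin U$, then $\varphi_n(x)=0$ for all $n$, so $H(x)=G_1^{-1}(x)$
and $h(x)=x$. As $h$ is injective, it follows that $h(U)\subset U$. Let
$x\in U$. By (iii), $h(x)-x=te+v$ for some $t\in\R$ and some $v$ with
$\|v\|\le2\eta$. Applying $\lambda_0$ we get
$|t|\le\varepsilon/2+2\eta\|\lambda_0\|$, and therefore
$\|h(x)-x\|\le\varepsilon/2+2\eta(1+\|\lambda_0\|)=\varepsilon$. \qed

\heading{Proof of Theorem \ref{main}}%
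{\bf Case I.} Assume that $K$ is compact or that $X$ is not reflexive.

By Proposition \ref{thin deletion} it suffices to show that $K$ is thin.
Let $C$ be the closed absolutely convex hull of $K$. By the theorems of
Mazur and Krein, $C$ is compact in the first situation and weakly
compact in the second. Let $F$ be a finite-dimensional subspace. Then
$C+F$ is closed. It is the union of the sets $C+mB_F$, $m\ge1$, which
are compact, respectively weakly compact, and hence nowhere dense in
$X$. By Baire's theorem $C+F$ has empty interior. Given $\varepsilon>0$,
pick $x\notin C+F$ with $\|x\|\le\varepsilon$, and a functional $\xi$ of
norm one with $\sup_{C+F}\xi<\xi(x)$. Then $\xi|_F=0$ and
$|\xi|\le\varepsilon$ on $K$.

\medskip

\noindent{\bf Case II.} Assume that $X$ is reflexive.

Only the first assertion remains to be proved, and for completeness we
derive it by Bessaga's formula \cite{Be,Do}. As in \cite{AM}, take a
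bounded linear injection $T:X\to c_0(\Gamma)$; see
\cite[Chapter VI]{DGZ}. Its range is not closed, because $c_0(\Gamma)$
has no infinite-dimensional reflexive subspace. The set $L=T(K)$ is
closed.

H\'ajek and Johanis \cite{HJ} proved that every Lipschitz function on
$c_0(\Gamma)$ is a uniform limit of Lipschitz $C^\infty$ functions.
Choose such functions $d_n$ with $|d_n-\dist(\cdot,L)|\le1/n$, and set
$d=\sum_nc_n\,\theta_{1,2}(nd_n)$. If the numbers $c_n>0$ are small
enough, $d$ is bounded and $1$-Lipschitz. The $n$-th term vanishes on
$L$ and equals $c_n$ where $\dist(\cdot,L)\ge3/n$. Hence $d^{-1}(0)=L$,
and $d$ is $C^\infty$ off $L$.

Choose $y_0\in\overline{T(X)}\setminus T(X)$ and points $x_n$, $n\ge0$,
with $\|Tx_n-y_0\|\le2^{-n-4}$. Joining $x_{n+1}$ to $x_n$ by a smoothly
reparametrized segment on $[2^{-n-1},2^{-n}]$, and staying at $x_0$ for
$t\ge1$, we get a $C^\infty$ path $\gamma:(0,\infty)\to X$ with
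$\|T\gamma'\|\le1/2$ and $T\gamma(t)\to y_0$ as $t\to0$. For $y\in X$
consider
$$
q_y(t)=t-d\big(Ty-T\gamma(t)\big),\qquad t>0 .
$$
This function increases with slope at least $1/2$. Its limit at $0$ is
$-d(Ty-y_0)$, which is negative because $Ty-y_0\notin T(X)$. So $q_y$
has a unique zero $t(y)>0$. There $d(Ty-T\gamma(t(y)))>0$, so the
implicit function theorem applies and $t(y)$ is a $C^\infty$ function of
$y$. The map $h(y)=y-\gamma(t(y))$ is then a $C^\infty$ diffeomorphism
from $X$ onto $X\setminus K$, with inverse $x\mapsto x+\gamma(d(Tx))$.
\qed

\section[The characterizations]{Proof of the characterizations}

We first show that a deleting diffeomorphism produces smooth functions
which detect the origin.

\begin{lem}\label{necessity}
Let $K$ be a weakly compact subset of $X$ and let $x_0\in\partial K$.
Suppose that some $C^p$ map $H$ from $X\setminus K$ into a Banach space
$Y$ has no limit at $x_0$. Then there is a sequence of $C^p$ functions
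on $X$ whose only common zero is the origin.
\end{lem}
\begin{proof}
By Cauchy's criterion there are $\delta>0$, sequences $(x_n)$ and
$(x_n')$ in $X\setminus K$ converging to $x_0$, and functionals
$\xi_n\in Y^*$ of norm one, such that $\xi_n(H(x_n)-H(x_n'))>\delta$.
The set $L_n=(K-x_n)\cup(K-x_n')$ is weakly closed and does not contain
$0$. So there is a $C^\infty$ function $b_n:X\to[0,1]$, depending on
finitely many functionals, which equals $1$ at $0$ and vanishes on a
neighborhood of $L_n$. Define
$$
v_n(y)=b_n(y)\,\xi_n\big(H(x_n+y)-H(x_n'+y)\big)\quad\text{for }
y\notin L_n,
$$
and $v_n=0$ on $L_n$. Then $v_n$ is $C^p$ on $X$ and $v_n(0)>\delta$. If
$x_0+y\notin K$, the continuity of $H$ at $x_0+y$ gives $v_n(y)\to0$.

The countably many functions $y\mapsto v_n(my)-v_n(0)$, where
$n,m\ge1$, vanish at $0$. If $y\ne0$, then $x_0+my\notin K$ for some
$m$, because $K$ is bounded. For this $m$ and large $n$ we have
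$v_n(my)\ne v_n(0)$.
\end{proof}

\begin{lem}\label{barrier}
If the origin is the only common zero of a sequence $(g_j)$ of $C^p$
functions on $X$, then every nonempty compact set $K\subset X$ has a
$C^p$ barrier.
\end{lem}
\begin{proof}
Put $\psi_n=1-\theta_{1,2}\big(n\sum_{j\le n}g_j^2\big)$. Each $\psi_n$
equals $1$ near $0$, and every point other than $0$ has a neighborhood
on which $\psi_n=0$ for all large $n$. By compactness there is a finite
set $F_n\subset K$ such that
$$
\varphi_n(x)=1-\prod_{z\in F_n}\big(1-\psi_n(x-z)\big)
$$
equals $1$ on a uniform neighborhood of $K$. If $x\notin K$, the compact
set $x-K$ does not contain $0$. So there is $r>0$ such that $\psi_n=0$ on
$x-K+rB_X$ for all large $n$, and for these $n$ we have $\varphi_n=0$ on
$x+rB_X$. Thus $\sum_n\varphi_n$ is a locally finite sum on
$X\setminus K$, and it is a $C^p$ barrier for $K$.
\end{proof}

\heading{Proof of Theorem \ref{char}}%
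The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are trivial. Assume
(3). Let $h:X\to X\setminus K$ be a $C^p$ diffeomorphism, with $K$
nonempty and weakly compact, and pick $x_0\in\partial K$. If $h^{-1}$
had a limit $z$ at $x_0$, we would get $x_0=h(z)\notin K$, which is
false. So Lemma \ref{necessity} gives (5). The same lemma, applied to
the barrier, shows that (4) implies (5), and Lemma \ref{barrier} gives
the converse. Finally, (5) implies (1) and the last assertion, by Lemma
\ref{barrier} and Theorem \ref{main} with $\varphi\equiv1$. \qed

\heading{Proof of Theorem \ref{bump}}%
Assume (1), and let $b$ be a $C^p$ bump with $b(0)=1$. The functions
$b(nx)-1$ have the origin as their only common zero, so $K$, which we
may assume nonempty, has a $C^p$ barrier by Lemma \ref{barrier}. Choose
$r>0$ with $K+rB_X\subset U$. For large $m$, the function
$\psi(x)=\theta_{0,1/2}(b(mx))$ vanishes off $rB_X$ and equals $1$ near
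$0$. For a suitable finite set $F\subset K$, the function
$\varphi(x)=1-\prod_{z\in F}(1-\psi(x-z))$ equals $1$ on a uniform
neighborhood of $K$, and it vanishes off $U$. Theorem \ref{main} now
gives (2).

Clearly (2) implies (3). The last implication is known \cite{AJ,AM}: if
$h$ is as in (3) and $\xi\in X^*$ satisfies $\xi(h(0))\ne0$, then
$x\mapsto\xi(h(x)-x)$ is a $C^p$ bump. \qed

\section[The counterexample]{A space from which no point can be deleted}

Let $\kappa=\cont^+$, regarded as the set of all smaller ordinals. We
write $1_A\in\ell_\infty(\kappa)$ for the indicator function of
$A\subset\kappa$, and $e_\beta=1_{\{\beta\}}$. We use the following
standard facts; see \cite[Chapter II]{Ku}.
\begin{itemize}
\item A union of at most $\cont$ nonstationary subsets of $\kappa$ is
nonstationary.
\item The set $S=\{\beta<\kappa:\operatorname{cf}\beta=\omega\}$ is
stationary.
\item There are unbounded sets $B_i\subset\kappa$, $i<\kappa^+$, any two
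of which have bounded intersection.
\end{itemize}
We say that a property holds {\em for almost all} $\beta\in S$ if the
set of $\beta\in S$ for which it fails is nonstationary. Theorem
\ref{counter} will follow from the next proposition.

\begin{prop}\label{flat}
Let $g:\ell_\infty(\kappa)\to\R$ be continuous and G\^ateaux
differentiable. Then $g(e_\beta)=g(0)$ for almost all $\beta\in S$.
\end{prop}

The idea is to move the points $0$ and $e_\beta$ until they meet, using
only directions in which the derivative of $g$ vanishes. The first point
moves along $1_A$ and the second along $1_A-e_\beta$, for suitable sets
$A\ni\beta$. It is essential to have few sets $A$ to choose from, so
that the position of the first point does not depend too much on
$\beta$. They are supplied by the following covering version of
Rosenthal's lemma \cite{R}. The use of almost disjoint sets in its proof
is adapted from an argument of Shelah on saturated ideals
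\cite[Chapter XIII]{S}.

\begin{lem}\label{cover}
Let $\nu_\beta$, $\beta<\kappa$, be finite nonnegative finitely additive
measures defined on all subsets of $\kappa$. There is a family
$\mathcal{A}$ of at most $\cont$ subsets of $\kappa$ such that, for
almost all $\beta\in S$, some $A\in\mathcal{A}$ satisfies $\beta\in A$
and $\nu_\beta(A\setminus\{\beta\})=0$.
\end{lem}
\begin{proof}
The nondecreasing function $\alpha\mapsto\nu_\beta([0,\alpha))$ is
eventually constant, since $\kappa$ has uncountable cofinality. So there
is an ordinal $m(\beta)$, with $\beta<m(\beta)<\kappa$, such that the
measure
$$
\nu_\beta'(A)=\nu_\beta\big(A\cap[m(\beta),\kappa)\big)
$$
vanishes on all bounded sets. We treat separately the ranges
$[0,\beta)$, $(\beta,m(\beta))$ and $[m(\beta),\kappa)$.

For the first range, define $c:\kappa\to\omega_1$ by recursion so that
\begin{equation}\label{color}
\nu_\beta\big(\{\gamma<\beta:c(\gamma)=c(\beta)\}\big)=0 .
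\end{equation}
This is possible because, among $\omega_1$ disjoint sets, only countably
many have positive $\nu_\beta$ measure.

For the second range, consider the closed unbounded set
$$
E=\{\gamma<\kappa: m(\beta)<\gamma\text{ for all }\beta<\gamma\}.
$$
It meets none of the intervals $(\beta,m(\beta))$.

For the third range, fix a surjection $\pi_\beta:\cont\to[0,\beta)$ for
each $\beta\in S$. For $i<\kappa^+$ and countable $Y\subset\cont$, put
$$
T_{i,Y}=\{\beta\in S:\ \pi_\beta(Y)\subset B_i,\ \sup\pi_\beta(Y)=\beta\}.
$$
If $i\ne j$ and $\beta\in T_{i,Y}\cap T_{j,Y}$, then
$\beta\le\sup(B_i\cap B_j)$. So $T_{i,Y}\cap T_{j,Y}$ is bounded.
Consequently, for fixed $\beta$ and $Y$, only countably many $i$ satisfy
$\nu_\beta'(T_{i,Y})>0$. There are $\cont$ sets $Y$ and $\kappa$ ordinals
$\beta$. Hence we can fix one $i<\kappa^+$ such that
\begin{equation}\label{null}
\nu_\beta'(T_{i,Y})=0\quad\text{for all $\beta<\kappa$ and all countable
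$Y\subset\cont$.}
\end{equation}

Let $\mathcal{A}$ consist of the sets $c^{-1}(\sigma)\cap E\cap T_{i,Y}$,
where $\sigma<\omega_1$ and $Y\subset\cont$ is countable. Then
$|\mathcal{A}|\le\cont$. Almost every $\beta\in S$ lies in $E$ and is a
limit point of $B_i$. For such $\beta$, the set $B_i\cap[0,\beta)$ has a
countable subset with supremum $\beta$, so $\beta\in T_{i,Y}$ for some
$Y$. The set $A=c^{-1}(c(\beta))\cap E\cap T_{i,Y}$ contains $\beta$ and
misses $(\beta,m(\beta))$. By \eqref{color} and \eqref{null},
$\nu_\beta(A\setminus\{\beta\})=0$.
\end{proof}

\heading{Proof of Proposition \ref{flat}}%
Write $X=\ell_\infty(\kappa)$. Each $\mu\in X^*$ is a bounded finitely
additive measure on $\kappa$. Its variation $|\mu|$ is finite, and
$\mu(e_\beta)=0$ for all but countably many $\beta$. For
$(y,t)\in X\times[0,1)$, apply Lemma \ref{cover} to the measures
$$
\nu_\beta=|g'(y)|+|g'(y+(1-t)e_\beta)|,
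$$
and add to the exceptional set those $\beta$ with
$g'(y)(e_\beta)\ne0$. We obtain a family $\mathcal{A}(y,t)$ of at most
$\cont$ sets and a nonstationary set $N(y,t)$ such that, for each
$\beta\in S\setminus N(y,t)$, some $A\in\mathcal{A}(y,t)$ satisfies
\begin{equation}\label{direction}
g'(y)(1_A)=0\quad\text{and}\quad
g'\big(y+(1-t)e_\beta\big)(1_A-e_\beta)=0 .
\end{equation}

There is a closed set $M\subset X\times[0,1]$, with $(0,0)\in M$ and
$|M|\le\cont$, such that
\begin{equation}\label{closure}
(y+s1_A,\,t+s)\in M
\end{equation}
whenever $(y,t)\in M$, $t<1$, $A\in\mathcal{A}(y,t)$ and $0\le s\le1-t$.
To see this, start with $\{(0,0)\}$ and repeat the following operation
$\omega_1$ times, taking unions at limit stages: add all the points
\eqref{closure} and pass to the closure. Since $\cont^{\aleph_0}=\cont$,
every stage has at most $\cont$ points. The union of the stages is
closed, because every sequence in it lies in a single stage.

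Let $N$ be the union of the sets $N(y,t)$ over all $(y,t)\in M$ with
$t<1$. It is nonstationary. Fix $\beta\in S\setminus N$, and consider the
continuous function
$$
D(y,t)=g\big(y+(1-t)e_\beta\big)-g(y).
$$
We have $D(0,0)=g(e_\beta)-g(0)$, and $D(y,1)=0$ for every $y$. Given
$\varepsilon>0$, order $M$ in the manner of Ekeland's principle:
$(y,t)\preceq(y',t')$ means that
$$
\|y'-y\|\le t'-t\quad\text{and}\quad
|D(y',t')-D(y,t)|\le\varepsilon(t'-t).
$$
A chain with no largest element has a cofinal increasing sequence. This
sequence is Cauchy, and its limit lies in $M$ and is an upper bound for
the chain. By Zorn's lemma there is a maximal element
$(y,t)\succeq(0,0)$.

Suppose that $t<1$, and choose $A\in\mathcal{A}(y,t)$ as in
\eqref{direction}. The function
$$
s\mapsto D(y+s1_A,t+s)=
g\big(y+(1-t)e_\beta+s(1_A-e_\beta)\big)-g(y+s1_A)
$$
has derivative zero at $s=0$. For small $s>0$, the point
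\eqref{closure} is therefore strictly above $(y,t)$, contradicting
maximality. So $t=1$, and
$$
|g(e_\beta)-g(0)|=|D(y,1)-D(0,0)|\le\varepsilon .
$$
Since $\varepsilon$ was arbitrary, $g(e_\beta)=g(0)$. \qed

\heading{Proof of Theorem \ref{counter}}%
We may regard $\ell_\infty(\kappa)$ as a subspace of $X$. Let $(g_n)$ be
a sequence of $C^1$ functions on $X$ which vanish at the origin. Apply
Proposition \ref{flat} to their restrictions to $\ell_\infty(\kappa)$.
As $S$ is stationary and a countable union of nonstationary sets is
nonstationary, there is $\beta\in S$ with $g_n(e_\beta)=0$ for every
$n$. Thus condition (5) of Theorem \ref{char} fails for $p=1$, and no
nonempty weakly compact subset of $X$ is $C^1$ negligible. By Lemma
\ref{necessity} with $K=\{0\}$, every $C^1$ map from $X\setminus\{0\}$
into a Banach space has a limit at $0$. That $X$ and $X\setminus\{0\}$
are homeomorphic is Klee's theorem \cite{K} for nonreflexive spaces.
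\qed

\begin{thebibliography}{99}

\bibitem{A} D. Azagra, {\em Diffeomorphisms between spheres and
hyperplanes in infinite-dimensional Banach spaces}, Studia Math. 125
(1997), 179--186.

\bibitem{AD} D. Azagra and T. Dobrowolski, {\em Smooth negligibility of
compact sets in infinite-dimensional Banach spaces, with applications},
Math. Ann. 312 (1998), 445--463.

\bibitem{ADG} D. Azagra, T. Dobrowolski and M. Garc\'{\i}a-Bravo,
{\em Smooth approximations without critical points of continuous
mappings between Banach spaces, and diffeomorphic extractions of sets},
Adv. Math. 354 (2019); arXiv:1811.07587.

\bibitem{AJ} D. Azagra and M. Jim\'enez-Sevilla, {\em The failure of
Rolle's theorem in infinite-dimensional Banach spaces}, J. Funct. Anal.
182 (2001), 207--226; see also arXiv:math/0002108.

\bibitem{AM} D. Azagra and A. Montesinos, {\em On diffeomorphisms
deleting weak compacta in Banach spaces}, Studia Math. 162 (2004),
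229--244; arXiv:math/0208160.

\bibitem{AM2} D. Azagra and A. Montesinos, {\em Starlike bodies and
deleting diffeomorphisms in Banach spaces}, Extracta Math. 19 (2004),
171--213.

\bibitem{Be} C. Bessaga, {\em Every infinite-dimensional Hilbert space
is diffeomorphic with its unit sphere}, Bull. Acad. Polon. Sci. S\'er.
Sci. Math. Astronom. Phys. 14 (1966), 27--31.

\bibitem{BP} C. Bessaga and A. Pe{\l}czy\'nski, {\em Selected topics in
infinite-dimensional topology}, PWN, Warsaw, 1975.

\bibitem{BJ} P. Bistr\"om and J. A. Jaramillo, {\em $C^\infty$-bounding
sets and compactness}, Math. Scand. 75 (1994), 82--86.

\bibitem{DGZ} R. Deville, G. Godefroy and V. Zizler, {\em Smoothness and
renormings in Banach spaces}, Pitman Monographs and Surveys in Pure and
Applied Mathematics 64, Longman, Harlow, 1993.

\bibitem{Do} T. Dobrowolski, {\em Smooth and R-analytic negligibility of
subsets and extension of homeomorphisms in Banach spaces}, Studia Math.
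65 (1979), 115--139.

\bibitem{H} P. H\'ajek, {\em Smooth functions on $c_0$}, Israel J. Math.
104 (1998), 17--27.

\bibitem{HJ} P. H\'ajek and M. Johanis, {\em Uniformly G\^ateaux smooth
approximations on $c_0(\Gamma)$}, J. Math. Anal. Appl. 350 (2009),
623--629.

\bibitem{K} V. L. Klee, {\em Convex bodies and periodic homeomorphisms
in Hilbert space}, Trans. Amer. Math. Soc. 74 (1953), 10--43.

\bibitem{Ku} K. Kunen, {\em Set theory. An introduction to independence
proofs}, North-Holland, Amsterdam, 1980.

\bibitem{L} S. Lang, {\em Fundamentals of differential geometry},
Springer, New York, 1999.

\bibitem{R} H. P. Rosenthal, {\em On relatively disjoint families of
measures, with some applications to Banach space theory}, Studia Math.
37 (1970), 13--36.

\bibitem{S} S. Shelah, {\em Proper forcing}, Lecture Notes in
Mathematics 940, Springer, Berlin, 1982.

\bibitem{W} J. E. West, {\em The diffeomorphic excision of closed local
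compacta from infinite-dimensional Hilbert manifolds}, Compositio Math.
21 (1969), 271--291.

\end{thebibliography}

\end{document}
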